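# Binary black holes in dynamical Chern-Simons gravity: exact solutions and error bounds for the perturbation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong-field tests of general relativity (GR) need merger waveforms from theories beyond GR. In dynamical Chern-Simons gravity (dCS), these have been computed by expanding in the coupling length $\ell$, and recently by evolving a regularized theory with ghost fields of mass $\sim1/\ell$. The expansion is formal, and the regularized theory is known to be well posed only locally in time at fixed $\ell$. We prove a nonlinear stability estimate for the regularized theory that is uniform as $\ell\to0$. For small $\ell$, exact solutions therefore exist throughout a prescribed compact region of a GR spacetime, which may contain an inspiral, merger, and ringdown. The perturbation series is asymptotic to exact solutions at every order, with the constraints solved exactly. Even for unmodified GR initial data, the exact solution reproduces the perturbative $O(\ell^2)$ scalar and $O(\ell^4)$ metric deformation, with errors $O(\ell^3)$ and $O(\ell^5)$. Finally, we find exact growing modes on a plane wave, which show that the uniformity is lost if the ghosts are made parametrically heavier than $1/\ell$.

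## I. Introduction

Gravitational waves from binary black holes (BBHs) probe gravity where it is strong and rapidly changing. To compare them with a theory beyond GR, one must solve that theory through merger and control the error. This is difficult for effective field theories with higher derivatives. The standard example is dCS, whose third-order equations probably have no well-posed initial value problem [2].

Okounkova, Stein, Scheel, and Hemberger [1] expanded the fields in the coupling, so that every order has the principal part of GR. They evolved the leading scalar field through merger and found a burst of dipole radiation. Later work reached the leading metric deformation [3] and addressed secular growth [4]. Each order of this scheme is well posed, but this does not show that the series approximates a solution of any nonlinear theory. Its validity was assessed in [1] by comparing the sizes of successive terms.

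Several nonperturbative methods are now available. One can add driver equations for auxiliary fields [5] or, for second-order theories, modify the harmonic gauge [6]. Figueras, Held, and Kovács [7] showed that field redefinitions can make higher-derivative theories locally well posed while keeping them covariant. Aresté Saló, Corman, Figueras, Kovács, and Yao [8] have extended this regularization to dCS and performed nonlinear BBH simulations with it.

The well-posedness results of [7, 8] hold at fixed $\ell$. The regularized equations contain ghosts with squared masses of order $\ell^{-2}$, and the local theory gives no control of the lifespan as $\ell\to0$. The equations are also only weakly hyperbolic in the usual norms [10], so lower-order terms matter. That the ghosts stay harmless is stated as an expectation in [7, 8] and supported by simulations. Gavassino, Kovács, and Reall [9] prescribe ghost data by reduction of order, and appeal to Cauchy stability to estimate the resulting error. That step also needs constants independent of $\ell$.

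In this paper we supply the uniform estimate, and use it to justify the perturbation scheme and the regularization together. The background need not be weak, stationary, or symmetric. Our first two theorems cover the general four-derivative scalar-tensor action of [8], including Gauss-Bonnet couplings.

The closest rigorous results known to us are those of Reall and Warnick [11], on scalar effective theories in flat spacetime, and of LeFloch and Ma [12], on the GR limit of $f(R)$ gravity. Neither involves a ghost. We take the reduction to wave equations from Noakes [13] and from [7, 8]. Combining prepared data with uniform energy estimates is the classical approach to singular limits [14], and the splitting into light and heavy modes goes back to [15]. The new ingredient is a norm in which these ideas close for the quasilinear gravitational system.

Section II sets up the theory and both evolution schemes. Sections III A and III B prove the stability estimate, Secs. III C and III D derive the error bounds, and Sec. III E examines the regime of validity. We conclude in Sec. IV. The appendices treat the gauge condition and the constraints. All results are analytic.

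## II. Formalism

We use Wald's sign conventions and set the reduced Planck mass to one. Lengths are measured in a fixed unit set by the background, such as $GM$, so $\ell\le1$ is dimensionless. An overbar denotes trace reversal. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\ell$.

### A. Action and equations of motion

The leading-order field equations are $S_{ab}=0$ and $\sigma=0$, where
$$S_{ab}=R_{ab}-\nabla_a\vartheta\nabla_b\vartheta-Vg_{ab},\qquad \sigma=\Box\vartheta-V'(\vartheta).$$
We study the action
$$I=\int d^4x\sqrt{-g}\Big[\tfrac12R-\tfrac12(\nabla\vartheta)^2-V+\ell^2(L_{\rm int}+L_{\rm reg})\Big],\tag{1}$$
$$L_{\rm int}=-\tfrac18f(\vartheta)\,{}^*\!RR+L_2,\qquad L_{\rm reg}=-\tfrac\mu2\bar S^{ab}S_{ab}-\tfrac\nu2\sigma^2 .$$
Here $f$ and $V$ are smooth. The term $L_2$ is any smooth covariant Lagrangian with second-order field equations, for example a Gauss-Bonnet coupling plus $(\nabla\vartheta)^4$. By *pure dCS* we mean $f=\vartheta$ and $V=L_2=0$.

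The regulator $L_{\rm reg}$ is that of [8], with $\mu=-2\alpha$ and $\nu=-2\gamma$ in their notation. A field redefinition removes it up to $O(\ell^4)$ in the action. We fix $\mu,\nu>0$. The heavy fields then have squared masses $1/(\mu\ell^2)$ and $1/(\nu\ell^2)$.

The Bianchi identity gives $\nabla^a\bar S_{ab}=J_b$, where $J_b\equiv-\sigma\nabla_b\vartheta$. Using this in the variation of (1), we find
$$\mathcal E_{ab}\equiv\bar S_{ab}-\mu\ell^2\big(\Box\bar S_{ab}+2R_{acbd}\bar S^{cd}\big)+\ell^2(C_{ab}+N_{ab})=0,\tag{2a}$$
$$\mathcal E\equiv\sigma-\nu\ell^2\Box\sigma+\ell^2\big(-\tfrac18f'\,{}^*\!RR+N\big)=0,\tag{2b}$$
where
$$C_{ab}=\epsilon_{cde(a}\nabla^dR_{b)}{}^c\,\nabla^ef+{}^*\!R^c{}_{(ab)}{}^d\,\nabla_c\nabla_df,$$
$$\begin{aligned}N_{ab}={}&\mu\big[2\nabla_{(a}J_{b)}-g_{ab}\nabla^cJ_c+2\nabla^c\vartheta\,\bar S_{c(a}\nabla_{b)}\vartheta+\tfrac12g_{ab}\bar S^{cd}S_{cd}\big]\\&+\nu\big[2\nabla_{(a}\sigma\nabla_{b)}\vartheta+g_{ab}(\nabla^cJ_c+\tfrac12\sigma^2)\big]+\dots,\\ N={}&\mu\big[V'\bar S^c{}_c-2\nabla_a(\bar S^{ab}\nabla_b\vartheta)\big]+\nu V''\sigma+\dots.\end{aligned}$$
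The dots are the second-order terms from $L_2$. Diffeomorphism invariance gives the identity
$$\nabla^a\mathcal E_{ab}=-\mathcal E\,\nabla_b\vartheta.\tag{3}$$

### B. Perturbation scheme

Let $(g^{(0)},\vartheta^{(0)})$ be a smooth solution of the $\ell=0$ equations, with a time function $t$.

A *slab* is a region $[t_1,t_2]\times\Sigma$, where $\Sigma$ is compact and connected with smooth nonempty boundary. We require the side boundary to be spacelike, with future-directed causal curves leaving through it. Our domain $\mathcal D$ is a finite stack of slabs covering $0\le t\le T$, with the bottom of each contained in the top of the previous one. Its slices are denoted $\Sigma_t$. For a BBH, the side boundaries are the excision surfaces and a causally disconnected outer boundary. A new slab starts when a common excision surface is introduced.

Let $D$ be the connection of $g^{(0)}$. We use the gauge
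$$H_a\equiv g_{ab}\,g^{cd}\big(\Gamma^b_{cd}-\Gamma^{(0)b}_{cd}\big)=0 .$$
Write $u=(g-g^{(0)},\vartheta-\vartheta^{(0)})$. A *perturbative solution of order $n$* is a polynomial
$$u_n=\sum_{k=1}^n\ell^{2k}\big(h^{(k)},\vartheta^{(k)}\big),$$
with smooth coefficients on $\mathcal D$, that satisfies (2) and $H=0$ up to $O(\ell^{2n+2})$. This is the scheme of [1], applied to (1). In particular, $u_0=0$.

Consider pure dCS on a vacuum background with $\vartheta^{(0)}=0$. As in [1], we take $h^{(1)}=0$. Then $S_{ab}$ and $N_{ab}$ are $O(\ell^4)$, and (2) gives
$$\Box^{(0)}\vartheta^{(1)}=\tfrac18[{}^*\!RR]^{(0)},\tag{4a}$$
$$\Box^{(0)}h^{(2)}_{ab}+2R^{(0)}_{acbd}h^{(2)cd}=2C^{(1)}_{ab}[\vartheta^{(1)}]-2D_a\vartheta^{(1)}D_b\vartheta^{(1)},\tag{4b}$$
where $C^{(1)}_{ab}[\chi]={}^*\!R^{(0)c}{}_{(ab)}{}^dD_cD_d\chi$. These are the equations of [1, 3] in Lorenz gauge, and they do not contain $\mu$ or $\nu$. The remaining equation at this order is solved by $\vartheta^{(2)}=\nu\Box^{(0)}\vartheta^{(1)}$, which is the field redefinition of the scalar.

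### C. Exact evolution scheme

Set $\hat S_{ab}=S_{ab}-\nabla_{(a}H_{b)}$. In the first term of $C_{ab}$, express the Ricci tensor through $S_{ab}$. Then replace $S$ by $\hat S$ throughout (2), leaving all other curvature tensors as functions of the metric. Define
$$w=(-2\hat S,\sigma),\qquad P=g^{ab}D_aD_b,\qquad\Lambda={\rm diag}(\mu,\nu).$$
The principal part of $R_{ab}-\nabla_{(a}H_{b)}$ is $-\frac12Pg_{ab}$. The definition of $w$ and the modified equations therefore read
$$Pu=w+A(u,Du),\tag{5a}$$
$$(P-\ell^{-2}\Lambda^{-1})w=B\equiv B_0(u,Du,D^2u,w)+B_1(u,Du)\,Dw.\tag{5b}$$
The functions $A,B_0,B_1$ are smooth in position and in their arguments. They do not depend on $\ell$, and $A(0,0)=0$. The form of $B$ can be read off from Sec. II A: first derivatives of $w$ appear linearly, multiplied only by $D\vartheta$ or $Dg$.

Adjoining the derivative of (5a) gives a system of quasilinear wave equations for $(u,Du,w)$ [13]. At fixed $\ell$, smooth data therefore have a unique local smooth solution [16]. It continues in $\mathcal D$ as long as $g$ stays uniformly close to $g^{(0)}$ and $u,Du,D^2u,w,Dw$ stay bounded.

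The Cauchy data are $\partial_t^ju|_{\Sigma_0}$ for $j\le3$, or equivalently $(u,\partial_tu,w,\partial_tw)$. We call them *admissible* if they are smooth and
$$\mathcal E_{ab}n^b=0,\qquad H=\partial_tH=\partial_t^2H=0\qquad\text{on }\Sigma_0,\tag{6}$$
where $n^a$ is the unit normal. These conditions involve only the data. Appendix A shows that a solution of (5) with admissible data has $H=0$, and so solves (2).

## III. Results

### A. Background: energy and product estimates

We measure tensors with a fixed Riemannian metric. We write $\|\cdot\|_p$ for the $L^p(\Sigma_t)$ norm, omitting $p$ when $p=2$. The symbol $D^j$ always includes time derivatives.

**Lemma 1.** *Suppose $g$ is sufficiently close to $g^{(0)}$ in $C^0$ and $Dg$ is bounded. For $m\ge0$, let $e_m[\phi]=\|D\phi\|+(1+m)\|\phi\|$. Then, with a constant independent of $m$,*
$$e_m[\phi](t)\lesssim e_m[\phi](0)+\int_0^t\|(P-m^2)\phi\|\,dt'.$$

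*Proof.* Form the Klein-Gordon stress tensor of $\phi$, contracting the tensor indices of $\phi$ with the Riemannian metric. Contract it with a timelike vector $X$. The divergence of this current is $\langle(P-m^2)\phi,D_X\phi\rangle+O(|D\phi|^2+(1+m^2)|\phi|^2)$. The flux through the side boundary has a favorable sign, by the dominant energy condition. Passing to the next slab only shrinks the slice. We bound $\|\phi\|$ by integrating $\partial_t\phi$, and apply Grönwall's inequality. ∎

Ordinary Sobolev norms are unsuitable for $w$. A heavy field oscillates like $e^{im\tau}$ in proper time, so gravitational redshift generates spatial gradients of order $m$. We therefore use
$$|\phi|_s=\sum_{j\le s}\ell^j\|D^j\phi\|,\qquad\text{for which}\qquad\|\phi\|_\infty\lesssim\ell^{-3/2}|\phi|_2.\tag{7}$$
The inequality follows from $\|\phi\|_\infty\lesssim\|\phi\|^{1/4}\|\phi\|_{H^2}^{3/4}$.

Boldface will denote a field together with two derivatives, as in $\mathbf u=(u,Du,D^2u)$. Fix $s\ge4$ and define
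$$E[u,w]=|\mathbf u|_s+\ell\,|\mathbf u|_{s+1}+|w|_{s+2}.\tag{8}$$
The last two terms will close the estimate at top order. The first gains one power of $\ell$ at the cost of one derivative, and will keep the curvature bounded. With $U=(\mathbf u,w,\ell Dw,\ell^2D^2w)$, we have
$$|U|_s+|(u,Du,w,\ell Dw)|_{s+1}\lesssim E.\tag{9}$$

**Lemma 2.** *Suppose $E\le\ell^{3/2}$. Then $\|(\ell D)^jU\|_\infty\lesssim1$ for $j\le s-2$. If $Z$ is a sublist of $U$, and $\Phi(x,Z)$ is smooth with $\Phi(x,0)=0$, then $|\Phi|_r\lesssim|Z|_r$ for $r\le s+1$.*

*Proof.* The first claim follows from (7) and (9). By the chain rule, each term of $(\ell D)^j\Phi$ is either $O(|Z|)$ or a bounded coefficient times a product of factors $(\ell D)^{j_i}Z$, with $\sum j_i\le j\le s+1$. Since $2(s-1)>s+1$, at most one factor has $j_i>s-2$. We put the highest factor in $L^2$ and the others in $L^\infty$. ∎

### B. Stability uniform in the coupling

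**Proposition 1.** *Let $(u_*,w_*)$ be a family of smooth fields that is $O(\ell^2)$ in every $C^k(\mathcal D)$. Let $r_1,r_2$ be its residuals in (5a) and (5b), and let $\rho$ be their $C^{s+2}(\mathcal D)$ norm. Write $E=E[u-u_*,w-w_*]$. There are constants $c,C,\ell_0>0$ such that, for $\ell<\ell_0$, any smooth data with $E(0)+\rho\le c\,\ell^{3/2}$ yield a solution of (5) on all of $\mathcal D$, and*
$$E(t)\le C\,\big(E(0)+\rho\big).\tag{10}$$

*Proof.* In this proof, $u$ and $w$ denote the differences from $u_*$ and $w_*$. They satisfy
$$Pu=w+A-r_1,\qquad(P-\ell^{-2}\Lambda^{-1})w=B-r_2 .\tag{11}$$
Here $P$ contains the full metric. The new $A$ and $B$ have the same form as in (5), are smooth uniformly in $\ell$, and vanish when $u$ and $w$ do.

Assume that $E\le\ell^{3/2}$ up to time $t$. Then $\|u\|_\infty\lesssim\|\mathbf u\|\le\ell^{3/2}$, and Lemmas 1 and 2 apply.

*Sources.* Apply Lemma 2 to $A$, to $DA$, to $B_0$, and to $B_1\,\ell Dw$, regarded as a function of $(u,Du,\ell Dw)$. With (9), this gives
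$$|(A,DA)|_s+\ell\,|(A,DA)|_{s+1}+\ell\,|B|_{s+1}\lesssim E.\tag{12}$$

*Commutators.* Define the light field
$$v=u-\ell^2\Lambda w .$$
Let $\phi$ be $u$, $\ell^2w$, or $v$. In each case $\boldsymbol\phi$ is a combination of components of $U$ with bounded coefficients. For $1\le j\le s+2$, the expression $\ell^{j-1}[P,D^j]\phi$ is a sum of bounded multiples of
$$(\ell D)^i(g^{-1},Dg^{-1})\cdot(\ell D)^k\boldsymbol\phi,\qquad i+k\le j-1 .$$
If $i\le s-2$, the first factor is bounded. Otherwise $k\le2$, so the second factor is bounded. In that case the first factor is a bounded function plus a term of $L^2$ norm $\lesssim|(u,Du)|_{s+1}$. Hence
$$\ell^{j-1}\|[P,D^j]\phi\|\lesssim|\boldsymbol\phi|_{j-1}+E.\tag{13}$$

We now bound the three parts of $E$ by $\mathcal R=E(0)+\rho+\int_0^tE\,dt'$.

*Heavy fields.* Apply Lemma 1 to each block of $\ell^{j+1}D^jw$ for $j\le s+1$, with the corresponding mass $m\sim1/\ell$. The sum of these energies is equivalent to $|w|_{s+2}$. The sources are controlled by $\ell|B|_{s+1}+\rho$ and by (13) with $\phi=\ell^2w$. Thus $|w|_{s+2}\lesssim\mathcal R$.

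*Top order.* Apply Lemma 1 with $m=0$ to $\ell u$ and to $\ell^jD^ju$ for $1\le j\le s+2$. The sum is equivalent to $\ell|\mathbf u|_{s+1}$. The sources are bounded by
$$|w|_{s+2}+\ell|(A,DA)|_{s+1}+\rho+\ell\big(|\mathbf u|_{s+1}+E\big)\lesssim E+\rho .$$
Thus $\ell|\mathbf u|_{s+1}\lesssim\mathcal R$.

*Light fields.* The term $w$ cancels in the equation for $v$:
$$Pv=F\equiv A-\ell^2\Lambda B-r_1+\ell^2\Lambda r_2 .\tag{14}$$
Since $\ell^2|(B,DB)|_s\lesssim\ell|B|_{s+1}$, Eq. (12) gives $|(F,DF)|_s\lesssim E+\rho$. Apply Lemma 1 with $m=0$ to $v$ and to $\ell^{j-1}D^jv$ for $1\le j\le s+1$. Using (13) and $|\mathbf v|_s\lesssim E$, we obtain $|\mathbf v|_s\lesssim\mathcal R$. Therefore
$$|\mathbf u|_s\lesssim|\mathbf v|_s+|w|_{s+2}\lesssim\mathcal R .$$

Together these give $E\lesssim\mathcal R$, and Grönwall's inequality yields (10). Choosing $c=1/(2C)$ improves our assumption to $E\le\frac12\ell^{3/2}$. By continuity and the continuation criterion of Sec. II C, the solution and the estimate extend to $t=T$. ∎

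The negative energy of the ghosts plays no role here, because each field is estimated with its own positive energy.

### C. Error bounds at every order

**Theorem 1.** *Let $u_n$ be a perturbative solution of order $n\ge0$, and let $w_n$ be the expansion of its $w$ through order $\ell^{2n}$. Fix $s\ge4$. Consider any family of admissible data with*
$$\partial_t^j(u-u_n)=O(\ell^{2n+2})\quad\text{in }C^{s+4}(\Sigma_0),\qquad j\le3 .$$
*For all sufficiently small $\ell$, the exact solution of (2) exists on all of $\mathcal D$, and $E[u-u_n,w-w_n]\lesssim\ell^{2n+2}$. In particular, uniformly for $0\le t\le T$,*
$$\|u-u_n\|_\infty+\sum_{j\le2}\|D^j(u-u_n)\|\lesssim\ell^{2n+2},\tag{15}$$
$$\|D^j(u-u_n)\|_\infty\lesssim\ell^{2n+5/2-j}\qquad(2\le j\le s).\tag{16}$$

*Proof.* Write (5b) as $w=\ell^2\Lambda(Pw-B)$. Insert $(u_n,w_n)$ on the right, and let $w^{(n+1)}$ be the coefficient of $\ell^{2n+2}$. Take $u_*=u_n$ and $w_*=w_n+\ell^{2n+2}w^{(n+1)}$. Then $r_1=O(\ell^{2n+2})$ and $\ell^2r_2=O(\ell^{2n+4})$, so $\rho\lesssim\ell^{2n+2}$.

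To bound $E(0)$, let $u,w$ again denote the differences. Multiply the second equation in (11) by $\ell^2$, and solve the two equations for $\partial_t^2u$ and $(\ell\partial_t)^2w$. This expresses them as functions of the residuals, of $u,\partial_tu,w,\ell\partial_tw$, and of their spatial derivatives. These functions are smooth uniformly in $\ell$ and vanish at zero. Applying $\ell\partial_t$ and spatial derivatives repeatedly shows that every term in $E(0)$ is $O(\ell^{2n+2})$.

Since $2n+2>3/2$, Proposition 1 applies. The solution satisfies (2) by Appendix A. The pointwise bounds follow from (7) and the embedding $H^2\subset L^\infty$. ∎

The case $n=0$ requires no tuning of the heavy fields. Any smooth admissible data within $O(\ell^2)$ of the background survive throughout $\mathcal D$, and their curvature converges uniformly to that of the background.

For higher $n$ we need admissible data close to the series. Appendix B constructs them, with the following consequence.

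**Theorem 2.** *For every perturbative solution $u_n$ and every $k$, there is a family of exact solutions of (2) on $\mathcal D$, defined for all small $\ell$, with*
$$\|u-u_n\|_{C^k(\mathcal D)}\lesssim\ell^{2n+2}.$$

*Proof.* By Appendix B, $u_n$ extends to a perturbative solution $u_{n'}$ of any higher order. Moreover, there are admissible data within $O(\ell^{2n'})$ of its data, in any prescribed $C^r$ norm. Apply Theorem 1 at order $n'-1$, with $s\ge k$. For large $n'$, Eqs. (15) and (16) make $u-u_{n'-1}$ of size $O(\ell^{2n+2})$ in $C^k$. The difference $u_{n'-1}-u_n$ has the same bound. ∎

In pure dCS, every Lorenz-gauge solution of (4) therefore belongs to a family of exact solutions with
$$\vartheta=\ell^2\vartheta^{(1)}+O(\ell^4),\qquad g=g^{(0)}+\ell^4h^{(2)}+O(\ell^6)\qquad\text{in }C^k(\mathcal D).\tag{17}$$
At finite radius, the errors in the perturbative scalar modes, scalar flux, and correction to $\Psi_4$ are thus a factor $\ell^2$ below the leading terms. Those leading terms do not depend on the regulator.

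### D. Waveforms from GR initial data

The simulations of [8] start from vacuum data with vanishing scalar and regulator fields. Such data are admissible in pure dCS, since $\mathcal E_{ab}=0$ on $(g^{(0)},0)$. However, the series requires $\sigma\approx\frac18\ell^2\,{}^*\!RR$. Setting $\sigma=0$ therefore excites the ghost at the same order as the source. Theorem 1 applies only with $n=0$, and its error is then no smaller than the signal. The signal can nevertheless be recovered in weaker norms.

**Theorem 3.** *Consider pure dCS on a vacuum background with $\vartheta^{(0)}=0$. Take admissible data, smooth in $\ell^2$, with $\partial_t^j\vartheta=O(\ell^2)$ and $\partial_t^j(g-g^{(0)})=O(\ell^4)$ for $j\le3$. Let $\vartheta^{(1)},h^{(2)}$ solve (4), with Cauchy data given by the corresponding coefficients for $j\le1$. For small $\ell$, the exact solution exists on $\mathcal D$, and uniformly in $t$,*
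$$\|\vartheta-\ell^2\vartheta^{(1)}\|+\|D(\vartheta-\ell^2\vartheta^{(1)})\|\lesssim\ell^3,\qquad\|g-g^{(0)}-\ell^4h^{(2)}\|\lesssim\ell^5.\tag{18}$$

Let $P_0=\Box^{(0)}$, let $A'$ be the linearization of $A$ at zero, and set $L=P_0-A'$. On this background $A'$ contains no derivatives, and $L$ is the operator on the left of (4). We need one weak estimate for it.

**Lemma 3.** *If $L\phi=F+D_aY^a$ with $\|F\|_{6/5}+\|Y\|\le\delta$ for all $t$, then $\|\phi\|\lesssim\delta+e_0[\phi](0)$.*

*Proof.* Solve the Dirichlet problem $\Delta\chi=F$ on each slice. The embedding $H^1\subset L^6$ bounds the spatial gradient of $\chi$ in $L^2$ by $C\|F\|_{6/5}$. Absorbing this gradient into $Y$, we may assume that $\|F\|+\|Y\|\lesssim\delta$.

Now solve $P_0\psi^a=Y^a$ with zero data, so that $e_0[\psi]\lesssim\delta$. Since $[P_0,D]$ is of first order, $L(\phi-D_a\psi^a)=F+O(|\psi|+|D\psi|)$. Initially, $e_0[D_a\psi^a]\lesssim\|Y\|$. Lemma 1 and Grönwall's inequality bound $\phi-D_a\psi^a$, and hence $\phi$. ∎

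*Proof of Theorem 3.* Theorem 1 with $n=0$ gives existence and $E[u,w]\lesssim\ell^2$. By (7), interpolation, and the Sobolev inequality,
$$\|U\|+\|u\|_\infty+\|Du\|_6\lesssim\ell^2,\qquad\|U\|_3\lesssim\ell^{3/2},\qquad\|U\|_\infty\lesssim\ell^{1/2}.\tag{19}$$
From (5), the light field $v=u-\ell^2\Lambda w$ obeys
$$Lv=(P_0-P)v+(A-A'u)+\ell^2A'\Lambda w-\ell^2\Lambda B.\tag{20}$$

*Step 1: the scalar.* By (19), the first three terms on the right of (20) are $O(\ell^4)$ in $L^2$. Also $\|B-B(0)\|\lesssim\|U\|+\|Dw\|\lesssim\ell$, and $-\Lambda B(0)=(0,\frac18[{}^*\!RR]^{(0)})$.

Thus $v-\ell^2(0,\vartheta^{(1)})$ has an $O(\ell^3)$ source and $O(\ell^4)$ data. Put $k=g-g^{(0)}$. Since $e_0[\ell^2w]\lesssim\ell^3$, Lemma 1 gives
$$e_0[\vartheta-\ell^2\vartheta^{(1)}]+e_0[k]\lesssim\ell^3.\tag{21}$$

*Step 2: the heavy tensor.* A subscript $g$ denotes the metric block. Since $U$ is bounded, inspection of (2a) shows that
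$$|B_g|\lesssim|\hat S|+|D\hat S|+|D\vartheta|+|D^2\vartheta|+|\sigma|+|D\vartheta||D\sigma| .$$
The last term has $L^2$ norm at most $\|D\vartheta\|_6\|D\sigma\|_3\lesssim\ell^{5/2}$. Hence $\|B_g\|\lesssim e_0[\hat S]+\ell^2$. The data for $\hat S$ are $O(\ell^4)$. Lemma 1 with $m=1/(\sqrt\mu\,\ell)$ then gives $e_m[\hat S]\lesssim\ell^2$, so
$$\|\hat S\|\lesssim\ell^3.\tag{22}$$

*Step 3: the metric.* Call a term negligible if it has the form in Lemma 3 with $\delta\lesssim\ell^5$. This includes any term that is $O(\ell^5)$ in $L^{3/2}$. We examine the metric block of (20) term by term.

- The first term is negligible, since $\|(P_0-P)v\|_{3/2}\lesssim\|k\|_6\|D^2v\|\lesssim\ell^3\ell^2$.
- The second equals $-2D\vartheta D\vartheta+O(|k|^2+|Dk|^2)$. Estimate one factor in $L^2$ by (21) and the other in $L^6$ by (19). This leaves $-2\ell^4D\vartheta^{(1)}D\vartheta^{(1)}$ plus a negligible term.
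- The third is $O(\ell^2|\hat S|)$, which is negligible by (22).
- For the fourth, Taylor expansion gives
$$-\mu\ell^2B_g=2\ell^2C^{(1)}[\vartheta]+\ell^2\,O\big(|\hat S|+|U|^2+(|u|+|Du|)|Dw|\big).$$
The remainder is negligible, by (22) and the bounds $\|U\|\,\|U\|_3\lesssim\ell^{7/2}$ and $\|(u,Du)\|_6\|Dw\|\lesssim\ell^3$. Moreover, $C^{(1)}[\vartheta-\ell^2\vartheta^{(1)}]$ is the divergence of ${}^*\!R^{(0)}D(\vartheta-\ell^2\vartheta^{(1)})$, which is $O(\ell^3)$ in $L^2$. This leaves $2\ell^4C^{(1)}[\vartheta^{(1)}]$.

Comparing with (4b), we see that $L(v_g-\ell^4h^{(2)})$ is negligible. The data of $v_g-\ell^4h^{(2)}$ are $O(\ell^6)$, so Lemma 3 bounds its $L^2$ norm by $C\ell^5$. Finally, $k-v_g=-2\mu\ell^2\hat S$ is $O(\ell^5)$ in $L^2$ by (22). ∎

The field $h^{(2)}$ automatically satisfies the Lorenz condition. The nonlinear part of $H$ is $O(|k||Dk|)$, which is $O(\ell^6)$ in $L^1$ by (21), so we can pass to the limit in $\ell^{-4}H=0$.

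Theorem 3 also controls the modes on an extraction sphere in $\mathcal D$. By the trace theorem, each scalar mode equals $\ell^2\vartheta^{(1)}_{lm}+O(\ell^3)$. A feature of $\vartheta^{(1)}$, such as the dipole burst of [1], therefore persists in the exact solution.

For the metric, the $L^2$ norm on the sphere is bounded by $C\|\cdot\|^{3/4}\|\cdot\|_{H^2}^{1/4}$. With (18) and (19), the modes of $g-g^{(0)}$ agree with those of $\ell^4h^{(2)}$ up to $O(\ell^{17/4})$.

### E. Regime of validity

#### 1. Regulator masses

One might expect heavier ghosts, with $\mu,\nu\to0$, to improve these estimates. An exactly solvable example shows that the stability constant instead diverges. The mechanism is curvature-induced mixing of the scalar and tensor modes, which has been studied for unregularized dCS in [19].

The plane wave
$$ds^2=-2\,dp\,dq+\kappa(x^2-y^2)\,dp^2+dx^2+dy^2,\qquad\vartheta=0,\tag{23}$$
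with $\kappa>0$, is Ricci flat and has ${}^*\!RR=0$. It therefore solves (2) exactly in pure dCS.

**Proposition 2.** *The linearization of (2) about (23) has modes with $q$-dependence $e^{i\omega q}$ that grow like $e^{\lambda p}$ relative to a free wave, where*
$$2\lambda^2(2\mu\lambda-i\zeta)(2\nu\lambda-i\zeta)=\kappa^2,\qquad\zeta=\frac1{\ell^2\omega}.\tag{24}$$
*As $\omega\to\infty$, one root tends to $\lambda_\infty=(\kappa^2/8\mu\nu)^{1/4}>0$.*

*Proof.* The curvature of (23) is parallel. Its only independent components are $R_{pipj}=-\kappa\,{\rm diag}(1,-1)$, while ${}^*\!R_{pipj}$ is off-diagonal with entries of modulus $\kappa$.

Take $\delta\vartheta=\varphi$ and $\delta g_{ab}=C^{(1)}_{ab}[\chi]$. This metric perturbation is transverse and traceless. The double contractions $R_{acbd}\,\delta g^{cd}$ and ${}^*\!R_{cabd}R^{cedf}$ are proportional to $R_{pipj}\,{}^*\!R_{pipj}=0$. It follows that
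$$\delta R_{ab}=-\tfrac12C^{(1)}_{ab}[\Box\chi],\qquad\delta({}^*\!RR)=4\,{}^*\!R^{cabd}\nabla_c\nabla_d\,\delta g_{ab}=8\kappa^2\partial_q^4\chi .$$
The linearized equations therefore hold if
$$(1-\mu\ell^2\Box)\Box\chi=2\ell^2\varphi,\qquad(1-\nu\ell^2\Box)\Box\varphi=\ell^2\kappa^2\partial_q^4\chi.\tag{25}$$

For $|p|<\pi/(2\sqrt\kappa)$, let $c_1=\cosh(\sqrt\kappa\,p)$ and $c_2=\cos(\sqrt\kappa\,p)$, and define
$$Q=q-\frac{c_1'}{2c_1}x^2-\frac{c_2'}{2c_2}y^2,\qquad\psi_\omega=(c_1c_2)^{-1/2}e^{i\omega Q}.$$
With $\Box=-2\partial_p\partial_q-\kappa(x^2-y^2)\partial_q^2+\partial_x^2+\partial_y^2$, direct substitution gives $\Box\psi_\omega=0$. Hence $e^{\lambda p}\psi_\omega$ is an eigenfunction of $\Box$ with eigenvalue $z=-2i\omega\lambda$.

Taking $\chi$ and $\varphi$ proportional to this eigenfunction reduces (25) to
$$z^2(1-\mu\ell^2z)(1-\nu\ell^2z)=2\ell^4\kappa^2\omega^4,$$
which is (24). At $\zeta=0$ the root $\lambda_\infty$ is simple, so it persists for small $\zeta$. ∎

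To see what this implies for Proposition 1, take $t=p+Q$ and a slab containing the segment $Q=x=y=0$, $0\le p\le T$. With $u_*=w_*=0$ we have $\rho=0$, so (10) passes to linearized solutions.

Superpose the growing modes over a fixed frequency band centered on $\omega_0$. As $\omega_0\to\infty$, the packet approaches $a(Q)e^{\lambda_\infty p}\psi_{\omega_0}$. By choosing the band wide enough, we can concentrate the envelope $a$ near $Q=0$, where $p=t$. The constant in (10) must therefore obey
$$C\ge c_0\exp\big[(\kappa^2/8\mu\nu)^{1/4}\,T\big],$$
with $c_0>0$ independent of $\mu$ and $\nu$.

Thus (10) cannot hold uniformly if the product of the two heavy masses grows faster than $\ell^{-2}$. Even at fixed $\mu$ and $\nu$, the rate $\lambda_\infty$ does not vanish as $\ell\to0$. These modes have $\omega\gtrsim\ell^{-2}$, far above the cutoff, and Theorem 1 shows that they do not spoil the evolution of smooth data.

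#### 2. Secular validity

Our constants and the threshold $\ell_0$ depend on $\mathcal D$, and we have not evaluated them for a binary. The duration $T$ is arbitrary, but it is fixed before $\ell\to0$. The theorems therefore say nothing about the dephasing time $T\sim\ell^{-2}$ estimated in [1]. They are also consistent with the ghost instability that [8] observes at strong coupling.

## IV. Discussion and future work

The scheme of [1] produces a well-posed tower of linear problems. We have shown that this tower is the asymptotic expansion of exact solutions of a covariant, well-posed theory, on compact regions of arbitrarily strong field. The same estimate extends the local well-posedness of [8] to a lifespan that does not shrink with $\ell$. It also proves that the two numerical approaches to dCS must agree at leading order, even when the ghosts are excited by GR initial data.

The exact solutions are those of the regularized action (1). We make no claim about solutions of the unregularized third-order equations, or about convergence of the series. Beyond $\vartheta^{(1)}$ and $h^{(2)}$, the coefficients depend on $\mu$ and $\nu$, as they would on any higher operators omitted from the action.

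Two extensions seem natural. Cubic and quartic curvature corrections require several heavy tensor fields [7], and so a longer version of the norm (8). Reaching the dephasing time would require a reference solution with slowly drifting parameters, as in [4], together with a long-time stability theory for binaries in GR.

## Appendix A: Propagation of the gauge condition

Fix $\ell$ and a smooth solution of (5), and put $Z_{ab}=\nabla_{(a}H_{b)}$. In this appendix, $O(\cdot)$ denotes a linear expression with smooth coefficients that depend on the solution.

Since $S=\hat S+Z$, and $N_{ab}$ contains no derivative of $S$,
$$\mathcal E_{ab}=-\mu\ell^2\Box\bar Z_{ab}+\ell^2\epsilon_{cde(a}\nabla^dZ_{b)}{}^c\,\nabla^ef+O(Z),\qquad\mathcal E=O(Z,\nabla Z).\tag{A1}$$
We insert this in (3). For the first term we use $\nabla^a\bar Z_{ab}=\frac12(\Box H_b+R_b{}^cH_c)$.

The divergence of the second term has two pieces with two derivatives on $Z$. The piece $\epsilon_{cdea}\nabla^a\nabla^dZ_b{}^c$ is a commutator, and so is $O(Z)$. The other is
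$$\epsilon_{cdeb}\nabla^a\nabla^dZ_a{}^c=\tfrac12\epsilon_{cdeb}\nabla^d\Box H^c+O(H,\nabla H),$$
because the gradient of $\nabla^aH_a$ has no curl. Therefore
$$\Box\Box H=O(H,\nabla H,\nabla^2H,\nabla\Box H).$$
It follows that $(H,\nabla H,\Box H)$ obeys a linear homogeneous system of wave equations. By uniqueness, $H=0$ provided that $H$ and its first three time derivatives vanish on $\Sigma_0$.

Admissibility gives all but the third derivative, and so $Z=\nabla Z=0$ on $\Sigma_0$. There, (A1) reduces to $\mathcal E_{ab}n^b=\frac12\mu\ell^2\nabla_n^3H_a$. The constraint in (6) thus supplies the last condition.

## Appendix B: Solving the constraints

We use a standard duality argument for underdetermined elliptic problems (compare [18]).

**Lemma 4.** *Let $\Omega$ be a compact connected Riemannian manifold with smooth nonempty boundary. Let $\mathcal Q$ be the Laplacian on a vector bundle plus a smooth first-order operator. With no boundary conditions imposed, $\mathcal Q$ maps $H^{r+2}(\Omega)$ onto $H^r(\Omega)$ for $r\ge0$, and $C^\infty(\Omega)$ onto itself.*

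*Proof.* With Dirichlet conditions, the range is the $L^2$ orthogonal complement of a finite-dimensional space $\mathcal N$ of smooth sections, and smooth sources give smooth solutions. It therefore suffices to show that $\mathcal Q(C^\infty)$ projects onto $\mathcal N$.

If it does not, some nonzero $y\in\mathcal N$ is orthogonal to $\mathcal Q\phi$ for every smooth $\phi$. Extend $y$ by zero to a slightly larger manifold. It solves $\mathcal Q^*y=0$ there, so it is smooth, and it vanishes on an open set. By Aronszajn's theorem [17], a solution of $|\Delta y|\le C(|y|+|\nabla y|)$ on a connected manifold that vanishes on an open set is zero. This is a contradiction. ∎

Let $\gamma_{ij}$ and $K_{ij}$ be the metric and extrinsic curvature of $\Sigma_0$, and let $\mathsf D$ be its connection. Define
$$(\mathbb LX)_{ij}=\mathsf D_iX_j+\mathsf D_jX_i-\gamma_{ij}\mathsf D^kX_k .$$
The divergence of $\mathbb LX$ has principal part $\Delta X$.

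*Extending the series.* Given $u_n$, the next coefficient must solve the linearized Einstein-scalar equations with a known smooth source. By (3), this source satisfies the linearized Bianchi identity. The equations can then be solved on $\mathcal D$ by the usual wave-gauge evolution [16], once the four linearized constraints hold on $\Sigma_0$.

Take $\delta\gamma_{ij}=\psi\gamma_{ij}$ and $\delta(K_{ij}-K\gamma_{ij})=(\mathbb LX)_{ij}$. Up to constant factors, the constraints have principal part $(\Delta\psi,\Delta X)$, so Lemma 4 solves them. A linearized gauge transformation, found from a wave equation, then removes $H$ at the new order. Iterating gives $u_{n'}$ for any $n'>n$.

*Exact data.* We remove the remaining constraint violation by adjusting the data of the heavy fields. Let $(\tau,x^i)$ be Gaussian coordinates about $\Sigma_0$ for the metric of $u_{n'}$. Keep the scalar fixed, and add $\tau^2\xi_{ij}+\frac13\tau^3\eta_{ij}$ to the spatial metric, with
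$$\xi_{ij}-\gamma_{ij}\,{\rm tr}\,\xi=\psi\gamma_{ij},\qquad\eta_{ij}-\gamma_{ij}\,{\rm tr}\,\eta=(\mathbb LX)_{ij}.$$
This leaves $\gamma_{ij}$ and $K_{ij}$ unchanged, and therefore also $\bar S_{ab}n^b$ on $\Sigma_0$.

Fourth derivatives of the metric enter $\mathcal E_{ab}n^b$ only through $-\mu\ell^2n^b\Box G_{ab}$. By the Gauss-Codazzi equations, the principal parts of the changes are
$$\delta(\partial_\tau^2G_{\tau\tau})\simeq\mathsf D^i\mathsf D^j(\psi\gamma_{ij})=\Delta\psi,\qquad\delta(\partial_\tau^2G_{\tau i})\simeq\mathsf D^j(\mathbb LX)_{ij}\simeq\Delta X_i .$$
All other changes involve only $\xi$, $\mathsf D\xi$, and $\eta$. With $y=(\psi,X)$, the constraint $\ell^{-2}\mathcal E_{ab}n^b=0$ becomes
$$\mu\Delta y+F_\ell(y,\mathsf Dy)=-\ell^{-2}\mathcal E_{ab}[u_{n'}]\,n^b=O(\ell^{2n'}),\qquad F_\ell(0,0)=0.\tag{B1}$$
Both sides depend smoothly on $\ell^2$, including at $\ell=0$.

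Extend the coefficients and the right side smoothly to a slightly larger manifold, keeping these properties. By Lemma 4, the linearization of (B1) at $y=0$, $\ell=0$ is onto. For any fixed large $r$, the implicit function theorem gives a solution with $\|y\|_{H^{r+2}}\lesssim\ell^{2n'}$. It is smooth on $\Sigma_0$ by interior elliptic regularity.

It remains to impose the gauge conditions in (6). We apply a diffeomorphism that agrees with the identity to first order on $\Sigma_0$. The condition $H=0$ is a wave-map equation for its inverse, and $\Sigma_0$ is noncharacteristic. The conditions $\partial_t^jH=0$ for $j\le2$ therefore determine its Taylor coefficients of orders $t^2$, $t^3$, and $t^4$ in turn. These coefficients are $O(\ell^{2n'})$, with a fixed loss of derivatives. The constraints are covariant, so the resulting data are admissible. Since $r$ is arbitrary, they lie within $O(\ell^{2n'})$ of the data of $u_{n'}$ in any prescribed $C^k$ norm.
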